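\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scriptI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Weighted averages on curves via Cartan's formula]{$L^p$-improving for weighted averages on curves via Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Stovall's near-optimal $L^p$-improving theorem for weighted multilinear generalized Radon transforms. It is an induction on differential forms, and it makes no use of Carnot--Carath\'eodory geometry or Newton polytopes. The extremality hypothesis of the original theorem turns out to be unnecessary.
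\end{abstract}

\maketitle

\section{Introduction}

This article concerns Lebesgue space bounds for the forms
\begin{equation}\label{E:M}
M(f_1,\ldots,f_k):=\int_{\R^d}\prod_{j=1}^k f_j\circ\pi_j(x)\,\rho(x)\,a(x)\,dx,
\end{equation}
in which the $\pi_j$ are smooth submersions into $\R^{d-1}$, $a$ is a cutoff function, and $\rho$ is a weight.

For $\rho\equiv1$, the possible exponents were determined up to endpoints by Tao and Wright \cite{TW} when $k=2$, and by Stovall \cite{Smulti} for general $k$. Christ \cite{ChRl} gave a second proof for $k=2$. The answer depends on which iterated brackets of the vector fields tangent to the fibers of the $\pi_j$ span $\R^d$. In \cite{S}, Stovall proved that when $\rho$ is a suitable power of a determinant of such brackets, near-optimal bounds hold with no spanning hypothesis. Endpoint estimates are available under polynomial-type hypotheses \cite{G,CDSS}.

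The proofs in \cite{TW,ChRl,Smulti,S} bound the measure of a set from below by flowing within it along exactly $d$ vector fields. They must therefore show that a large determinant of brackets forces some composition of $d$ flows to have a large Jacobian. This is done by rescaling multiparameter Carnot--Carath\'eodory balls. The weighted theorem needs a uniform version of that step, which in \cite{S} rests on Street's quantitative Frobenius theorem \cite{Street}, a compactness argument, and a finiteness theorem for polytopes.

Our aim is to remove this step altogether. We use one flow for each letter occurring in the brackets, and we hold all but $d$ of the times fixed. In the language of differential forms, a flow whose time varies is a contraction, and a flow whose time is fixed gives rise to a Lie derivative. A single one-variable inequality shows that both operations have the same cost. Cartan's formula expresses every determinant of brackets through these two operations, and the theorem follows by induction.

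The analytic tools are adapted from earlier work, although we prove them here. Iterated refinement is due to Christ \cite{CCC}. The interval chosen in Lemma~\ref{L:line} is the one underlying the central sets of \cite[Lemmas~7.3 and~8.2]{TW}. That lemma is a variant, for smooth functions, of Gressman's inequality for polynomials \cite[Theorem~1]{G} and of its sharpening in \cite[Proposition~2.2]{CDSS}. Lemma~\ref{L:mult} and its proof follow \cite[Lemma~7.1]{ChRl}. Lie derivatives of determinants are used in \cite{S,CDSS}, and a different inductive construction of weights appears in \cite{Gsub}. What we believe to be new is the induction on forms (Lemma~\ref{L:step}) and its combination with Cartan's formula.

\subsection{A motivating example}

The following discussion is only an illustration and is not used later. Let $\gamma$ be a smooth plane curve, and for $(s,x)\in\R^{1+2}$ put $\pi_1(s,x)=x$ and $\pi_2(s,x)=x-\gamma(s)$. The fibers are the integral curves of $X_1=\partial_s$ and $X_2=\partial_s+\gamma'(s)\cdot\nabla_x$. With $\rho=|\det(\gamma',\gamma'')|^{1/3}$, the form \eqref{E:M} represents convolution with affine arclength. Up to small losses, the estimate to be proved is
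\[
|\Omega|\gtrsim\alpha_1^2\alpha_2^2\,\min_\Omega|\det(\gamma',\gamma'')|,
\]
where $\alpha_j$ is the average length of the $\pi_j$-fibers of a set $\Omega$.

Flow from $(s,x)$ along $X_1,X_2,X_1,X_2$ for times $t_1,\ldots,t_4$, and write $s_i=s+t_1+\cdots+t_i$. With $t_3$ fixed, the Jacobian in the other three times is
\[
\det\bigl(\gamma'(s_1),\gamma'(s_3)-\gamma'(s_2)\bigr).
\]
Its $t_3$-derivative at $t=0$ is $\det(\gamma'(s),\gamma''(s))$. Integration over the times $t_1,t_2,t_4$ that keep us in $\Omega$ supplies the factor $\alpha_1\alpha_2^2$. The remaining factor $\alpha_1$ comes from the size of a typical $t_3$. Three flows would suffice in this example, but the pattern with four extends directly to arbitrary brackets.

\section{Basic notions and statements of the main results}

\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$, and specify the dependence of $C$ as we go. For $b\in[0,\infty)^k$ we put $|b|_1:=\sum_jb_j$ and $\alpha^b:=\prod_j\alpha_j^{b_j}$, and if $|b|_1>1$,
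\[
q_j(b):=\frac{b_j}{|b|_1-1}.
\]
The flow of a vector field $X$ is $e^{tX}$. On differential forms, $\iota_X$ is contraction with $X$ in the first slot, and $L_X\omega:=\partial_t|_{t=0}(e^{tX})^*\omega$ is the Lie derivative. The volume form on $\R^d$ is denoted by $dx$.

Let $d,k\ge2$, let $U\subseteq\R^d$ be open, and let $\pi_1,\ldots,\pi_k:U\to\R^{d-1}$ be smooth submersions. Define vector fields $X_j$ by
\begin{equation}\label{E:X}
\iota_{X_j}dx=d\pi_j^1\wedge\cdots\wedge d\pi_j^{d-1}.
\end{equation}
Each $X_j$ is nonvanishing and tangent to the fibers of $\pi_j$. These are the vector fields of \cite{S}, up to a sign that does not affect the weights.

A \emph{word} $w$ is a nonempty finite sequence in $\{1,\ldots,k\}$, and the $j$-th entry of $\deg w$ counts the letters of $w$ equal to $j$. Set $X_{(j)}:=X_j$ and $X_{(w,j)}:=[X_w,X_j]$. For a $d$-tuple of words $I=(w_1,\ldots,w_d)$, set
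\[
\lambda_I:=\det(X_{w_1},\ldots,X_{w_d}),\qquad \deg I:=\deg w_1+\cdots+\deg w_d.
\]

\subsection*{Results}
Let $a$ be continuous, with compact support in $U$. Given a degree $b$, we consider exponents $\mathbf p\in[1,\infty]^k$ such that
\begin{equation}\label{E:p}
p_j^{-1}<q_j(b)\quad\text{if } b_j\ne0,\qquad\qquad p_j=\infty\quad\text{if } b_j=0.
\end{equation}

\begin{theorem}\label{T:main}
Let $I$ be any $d$-tuple of words, let $b:=\deg I$, and let $\rho:=|\lambda_I|^{1/(|b|_1-1)}$. If $\mathbf p$ satisfies \eqref{E:p}, then
\begin{equation}\label{E:main}
\int_U\prod_{j=1}^k|f_j\circ\pi_j|\;\rho\,|a|\,dx\lesssim\prod_{j=1}^k\|f_j\|_{L^{p_j}(\R^{d-1})}
\end{equation}
for all Borel functions $f_j$, with a constant depending only on the $\pi_j$, $a$, $\mathbf p$, and $b$. In particular, $M$ is a bounded $k$-linear form on $\prod_jL^{p_j}(\R^{d-1})$.
\end{theorem}

The main theorem of \cite{S} (Theorem~2.1 there) is this statement under the additional hypothesis that $b$ is an extreme point of the Newton polytope of $\supp a$. That polytope is the convex hull of the sets $\deg I'+[0,\infty)^k$ for which $\lambda_{I'}$ does not vanish identically on $\supp a$. For the near-optimality of the weight and the exponents, and for the failure of the endpoint estimate in general, we refer to \cite[Section~2]{S}.

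We will prove the estimate for a family of weights that is better suited to induction. A \emph{string} is a finite sequence $S=(S_1,\ldots,S_n)$ of operators, each of which is $\iota_{X_j}$ or $L_{X_j}$ for some $j$. The $j$-th entry of $\deg S$ counts the terms involving $X_j$, so $|\deg S|_1=n$. We call $S$ \emph{complete} if exactly $d$ of its terms are contractions. In that case
\[
\lambda_S:=S_1S_2\cdots S_n\,dx
\]
is a $0$-form, that is, a smooth function.

\begin{theorem}\label{T:string}
Let $S$ be a complete string, let $b:=\deg S$, and let $\rho:=|\lambda_S|^{1/(|b|_1-1)}$. Then \eqref{E:main} holds for every $\mathbf p$ satisfying \eqref{E:p}.
\end{theorem}

\begin{proposition}\label{P:expand}
Each $\lambda_I$ is a finite sum of terms $\pm\lambda_S$, where the $S$ are complete strings with $\deg S=\deg I$.
\end{proposition}

Since $r\mapsto r^{1/(|b|_1-1)}$ is subadditive, these two results imply Theorem~\ref{T:main}.

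\subsection*{Examples}
For the plane curve in the introduction,
\[
\iota_{X_1}\iota_{X_2}L_{X_1}\iota_{X_2}dx=\pm\det(\gamma',\gamma''),
\]
and the four operators correspond to the four flows. If $k=d$, the string $(\iota_{X_d},\ldots,\iota_{X_1})$ gives $\det(X_1,\ldots,X_d)$, and hence the weighted nonlinear Loomis--Whitney inequality for $p_j>d-1$.

\subsection*{Outline}
Section~\ref{S:expand} contains the proof of Proposition~\ref{P:expand}, and Section~\ref{S:main} that of Theorem~\ref{T:string}. A multiplicity estimate for smooth maps is deferred to the appendix. Beyond calculus and measure theory, the only outside result we need is B\'ezout's theorem.

\section{From brackets to strings: The proof of Proposition~\ref{P:expand}}\label{S:expand}

The Leibniz rule for the Lie derivative gives Cartan's formula
\[
\iota_{[X,Y]}=L_X\iota_Y-\iota_YL_X.
\]
Therefore
\[
\iota_{X_{(w,j)}}=\iota_{X_w}L_{X_j}-L_{X_j}\iota_{X_w}.
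\]
By induction on the length of $w$, the operator $\iota_{X_w}$ is a signed sum of products $S_1\cdots S_m$, where each string $(S_1,\ldots,S_m)$ has degree $\deg w$ and contains exactly one contraction. Substituting these expansions into
\[
\lambda_I=\iota_{X_{w_d}}\cdots\iota_{X_{w_1}}dx
\]
proves the proposition. \qed

\subsection*{Remarks}
Theorem~6.1 of \cite{S} treats weights built from derivatives of the Jacobian of $\Psi_x(t):=e^{t_dY_d}\circ\cdots\circ e^{t_1Y_1}(x)$, where each $Y_i$ is one of the $X_j$. These weights also come from strings. Indeed, applying the chain rule to one flow at a time, beginning with the outermost, gives
\[
\det D\Psi_x(t)=\pm\bigl((e^{t_1Y_1})^*\iota_{Y_1}\cdots(e^{t_dY_d})^*\iota_{Y_d}dx\bigr)(x).
\]
Hence
\[
\partial_t^\beta\det D\Psi_x(0)=\pm\bigl(L_{Y_1}^{\beta_1}\iota_{Y_1}\cdots L_{Y_d}^{\beta_d}\iota_{Y_d}dx\bigr)(x),
\]
and that theorem too is a special case of Theorem~\ref{T:string}.

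\section{Proof of the main estimate: Theorem~\ref{T:string}}\label{S:main}

Fix a complete string $S=(S_1,\ldots,S_n)$, and write $b:=\deg S$, $\lambda:=\lambda_S$, and $q_j:=q_j(b)$. Let $0<\eps\le\frac13$ be a parameter, to be chosen in terms of $\mathbf p$ and $b$, and put $N:=\lceil3/\eps\rceil$. Implicit constants in this section may depend on the $\pi_j$, $a$, $S$, $\mathbf p$, and $\eps$. They never depend on the set $\Omega$ or the number $\delta$ appearing below.

We begin by localizing. Multiply the $X_j$ by a function in $C_c^\infty(U)$ that equals $1$ on an open neighborhood $W$ of $\supp a$. This changes nothing on $W$, and the $X_j$ are now smooth on $\R^d$ with globally defined flows.

Given $z\in\supp a$, let $\sigma_j:V_j\to W$ be a smooth local section of $\pi_j$ through $z$. If $V_j$ and $0<\tau\le\frac12$ are small, then
\[
F_j(s,y):=e^{sX_j}(\sigma_j(y))
\]
is a diffeomorphism of $(-\tau,\tau)\times V_j$ onto a neighborhood of $z$ in $W$, and $\pi_j(F_j(s,y))=y$. Pulling back \eqref{E:X} by $F_j$ shows that $\det DF_j=1$. Thus for Borel subsets $A$ of this neighborhood,
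\begin{equation}\label{E:fubini}
|A|=\int_{V_j}\bigl|\{s\in(-\tau,\tau):F_j(s,y)\in A\}\bigr|\,dy\le|\pi_j(A)|.
\end{equation}
Let $K$ be a closed ball centered at $z$, so small that it lies in all $k$ of these neighborhoods and $|\pi_j(K)|\le\frac1{2n}$ for each $j$. Finitely many such balls cover $\supp a$, so it is enough to prove \eqref{E:main} with $\chi_K$ in place of $|a|$. We will reduce this to the following lemma.

\begin{lemma}\label{L:set}
Let $\Omega\subseteq K$ be a compact set of positive measure, and define
\[
\delta:=|\Omega|,\qquad\alpha_j:=\frac{|\Omega|}{2n|\pi_j(\Omega)|}.
\]
Then there is a point $x_0\in\Omega$ such that $\alpha^b|\lambda(x_0)|\lesssim\delta^{1-(5n+d)\eps}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:string}, assuming Lemma~\ref{L:set}]
By \eqref{E:fubini}, null sets have null preimages in $K$. We may therefore assume that $\|f_j\|_{L^{p_j}}=1$ for all $j$, and that $|f_j|\le1$ everywhere when $p_j=\infty$. The factors with $b_j=0$ can then be dropped. In this proof, $j$ ranges over the remaining indices.

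Define $\theta\in(0,1)$ by $\theta^{-1}=1+(5n+d)\eps/(n-1)$, and choose $\eps$ so small that $\theta q_j>p_j^{-1}$ for every $j$. Rearranging the conclusion of the lemma and taking $(n-1)$-th roots gives
\[
\bigl(\min_\Omega\rho\bigr)|\Omega|^{1/\theta}\lesssim\prod_j|\pi_j(\Omega)|^{q_j}.
\]
Let $E_j\subseteq\pi_j(K)$ be Borel sets, and let $A:=K\cap\bigcap_j\pi_j^{-1}(E_j)$. Applying the last inequality to compact subsets of $A\cap\{\rho>h\}$, we get
\[
|A\cap\{\rho>h\}|\lesssim h^{-\theta}\prod_j|E_j|^{\theta q_j},\qquad h>0.
\]
Since $\theta<1$ and $\rho$ is bounded on $K$, integration in $h$ yields $\int_A\rho\lesssim\prod_j|E_j|^{\theta q_j}$.

Now take $E_j(s):=\{y\in\pi_j(K):|f_j(y)|>s\}$, so that $|E_j(s)|\le\min\{1,s^{-p_j}\}$. Writing $|f_j|=\int_0^\infty\chi_{E_j(s)}\,ds$ on $\pi_j(K)$, we obtain
\[
\int_K\prod_j|f_j\circ\pi_j|\,\rho\,dx\lesssim\prod_j\int_0^\infty|E_j(s)|^{\theta q_j}\,ds\lesssim1,
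\]
because $\theta q_jp_j>1$.
\end{proof}

The rest of the section proves Lemma~\ref{L:set}. We start with the one-variable inequality.

\begin{lemma}\label{L:line}
There is a constant $C_\eps$ with the following property. If $0<\delta<1$ and $B\subseteq[-\frac12,\frac12]$ is a Borel set with $|B|\ge\delta$, then there is a point $s\in B$ such that every real $f\in C^\infty([-1,1])$ satisfies
\[
|B|\,|f'(0)|\le C_\eps\Bigl(\delta^{-5\eps}\int_{B-s}|f(t)|\,|t|^{\eps-1}\,dt+\delta\|f^{(N)}\|_\infty\Bigr).
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\eps$. Among the closed intervals $J$ with $0<|J|\le\delta^\eps$, choose one that maximizes $|B\cap J|/|J|^\eps$. A maximizer exists because this ratio is continuous in the endpoints, is at most $|J|^{1-\eps}$, and vanishes unless $J$ meets $[-\frac12,\frac12]$. Write $\ell:=|J|$ and $B':=B\cap J$.

Some interval of length $\delta^\eps$ meets $B$ in measure at least $\frac12\delta^\eps|B|$. By maximality,
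\[
\ell\ge|B'|\ge\tfrac12\delta^\eps\ell^\eps|B|.
\]
Thus $\ell^{1-\eps}\ge\frac12\delta^{1+\eps}$, and since $\eps\le\frac13$,
\begin{equation}\label{E:ell}
\ell\gtrsim\delta^2,\qquad|B'|\gtrsim\delta^{3\eps}|B|.
\end{equation}
Let $s$ be any point of $B'$, and translate $B$ and $J$ so that $s=0$. Both sets then lie in $[-1,1]$.

Given $f$, let $\mu$ be the average of $|f|$ over $B'$. The set $G:=\{t\in B':|f(t)|\le2\mu\}$ has measure at least $\frac12|B'|$. Fix $\eta=\eta(\eps)>0$ with $N(2\eta)^\eps<\frac12$. By maximality, an interval of length $2\eta\ell$ meets $B$ in measure at most $(2\eta)^\eps|B'|$, so $N$ such intervals cannot cover $G$. We may therefore choose, one after another, $N$ points of $G$ that are pairwise at least $\eta\ell$ apart.

Let $P$ be the polynomial of degree less than $N$ that agrees with $f$ at these points. Lagrange's formula gives $|P'(0)|\lesssim\mu/\ell$. By Rolle's theorem, each derivative of $f-P$ of order less than $N$ vanishes somewhere in $J$. Integrating $N-1$ times,
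\[
|f'(0)-P'(0)|\le\ell^{N-1}\|f^{(N)}\|_\infty\le\delta\|f^{(N)}\|_\infty.
\]
Finally, by \eqref{E:ell} and the fact that $|t|\le\ell$ on $J$,
\[
|B|\,\frac\mu\ell=\frac{|B|}{|B'|}\,\ell^{-\eps}\int_{B'}|f(t)|\,\ell^{\eps-1}\,dt\lesssim\delta^{-5\eps}\int_B|f(t)|\,|t|^{\eps-1}\,dt.
\]
Since $|B|\le1$, the lemma follows.
\end{proof}

From now on, $\Omega$, $\delta$, and the $\alpha_j$ are as in Lemma~\ref{L:set}. By \eqref{E:fubini} and the choice of $K$,
\begin{equation}\label{E:alpha}
\delta\le\alpha_j<1.
\end{equation}
For a compact set $\Omega'\subseteq\Omega$, let $\langle\Omega'\rangle_j$ be the set of $x\in\Omega'$ such that
\begin{equation}\label{E:good}
\alpha_j|f'(0)|\le C_\eps\Bigl(\delta^{-5\eps}\int_{-1}^1\chi_{\Omega'}(e^{tX_j}x)\,|f(t)|\,|t|^{\eps-1}\,dt+\delta\|f^{(N)}\|_\infty\Bigr)
\end{equation}
for every real $f\in C^\infty([-1,1])$.

\begin{lemma}\label{L:refine}
The set $\langle\Omega'\rangle_j$ is compact, and $|\Omega'\setminus\langle\Omega'\rangle_j|\le\frac\delta{2n}$.
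\end{lemma}

\begin{proof}
As $\Omega'$ is closed, Fatou's lemma shows that the integral in \eqref{E:good} is upper semicontinuous in $x$. Each $f$ thus imposes a closed condition on $x$, which proves compactness.

For $y\in V_j$, let
\[
B:=\{s\in(-\tau,\tau):F_j(s,y)\in\Omega'\setminus\langle\Omega'\rangle_j\}.
\]
Suppose that $|B|\ge\alpha_j$. By \eqref{E:alpha}, Lemma~\ref{L:line} applies and provides a point $s\in B$. Put $x:=F_j(s,y)$. For $t\in B-s$ we have $e^{tX_j}x=F_j(s+t,y)\in\Omega'$, so $x$ satisfies \eqref{E:good} for every $f$. This contradicts $s\in B$. Hence $|B|<\alpha_j$. Since $B$ is empty unless $y\in\pi_j(\Omega)$, \eqref{E:fubini} gives $|\Omega'\setminus\langle\Omega'\rangle_j|\le\alpha_j|\pi_j(\Omega)|=\frac\delta{2n}$.
\end{proof}

Next we introduce the quantity on which we induct. A \emph{flow map} of length $m$ and dimension $\nu$ is a map $\phi:\R^\nu\to\R^d$ obtained from
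\[
(t_1,\ldots,t_m)\mapsto e^{t_mX_{i_m}}\circ\cdots\circ e^{t_1X_{i_1}}(x),\qquad x\in K,
\]
by fixing $m-\nu$ of the times at values in $[-1,1]$. By compactness, the flow maps of length at most $n$ are uniformly bounded in $C^r([-2,2]^\nu)$ for each $r$. For such a map $\phi$, a smooth $\nu$-form $\omega$ on $\R^d$, and a compact set $E$, define
\[
\scriptI(\phi,\omega,E):=\int_{[-1,1]^\nu}\chi_E(\phi(u))\,\bigl|\omega_{\phi(u)}(\partial_1\phi,\ldots,\partial_\nu\phi)\bigr|\,du.
\]
When $\nu=0$, $\phi$ is a point $x$ and this means $\chi_E(x)|\omega(x)|$.

\begin{lemma}\label{L:step}
Let $T$ be $\iota_{X_j}$ or $L_{X_j}$, let $\omega$ be a smooth form such that $T\omega$ has degree $\nu\ge0$, and let $\Omega'\subseteq\Omega$ be compact. For each flow map $\phi$ of length $m<n$ and dimension $\nu$, there is a flow map $\psi$ of length $m+1$, with dimension equal to the degree of $\omega$, such that
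\[
\alpha_j\,\scriptI(\phi,T\omega,\langle\Omega'\rangle_j)\lesssim\delta^{-5\eps}\,\scriptI(\psi,\omega,\Omega')+\delta.
\]
The implicit constant may depend on $\omega$, but not on $\phi$ or $\Omega'$.
\end{lemma}

\begin{proof}
Let $\Phi(u,t):=e^{tX_j}(\phi(u))$. For $u\in[-1,1]^\nu$, define
\[
f_u(t):=
\begin{cases}
\omega_{\Phi(u,t)}(\partial_{u_1}\Phi,\ldots,\partial_{u_\nu}\Phi),&\text{if }T=L_{X_j},\\[2pt]
t\,\omega_{\Phi(u,t)}(\partial_t\Phi,\partial_{u_1}\Phi,\ldots,\partial_{u_\nu}\Phi),&\text{if }T=\iota_{X_j}.
\end{cases}
\]
In both cases $\|f_u^{(N)}\|_\infty\lesssim1$ on $[-1,1]$, and
\[
f_u'(0)=(T\omega)_{\phi(u)}(\partial_1\phi,\ldots,\partial_\nu\phi).
\]
In the first case this identity is the definition of the Lie derivative. In the second it holds because $\partial_t\Phi=X_j\circ\Phi$.

For each $u$ with $\phi(u)\in\langle\Omega'\rangle_j$, apply \eqref{E:good} with $x=\phi(u)$ and $f=f_u$. Integrating in $u$ gives
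\[
\alpha_j\,\scriptI(\phi,T\omega,\langle\Omega'\rangle_j)\lesssim\delta^{-5\eps}\int_{-1}^1\int_{[-1,1]^\nu}\chi_{\Omega'}(\Phi(u,t))\,|f_u(t)|\,|t|^{\eps-1}\,du\,dt+\delta.
\]
If $T=\iota_{X_j}$, the double integral is at most $\scriptI(\Phi,\omega,\Omega')$, since $|t|^\eps\le1$, and we take $\psi:=\Phi$. If $T=L_{X_j}$, the double integral equals
\[
\int_{-1}^1\scriptI(\Phi(\cdot,t),\omega,\Omega')\,|t|^{\eps-1}\,dt.
\]
This is at most $\frac2\eps\,\scriptI(\Phi(\cdot,t_0),\omega,\Omega')$ for some $t_0\in[-1,1]$, and we take $\psi:=\Phi(\cdot,t_0)$.
\end{proof}

The induction ends at the volume form, where we use the following estimate. It is proved in the appendix.

\begin{lemma}\label{L:mult}
Let $\phi:[-2,2]^d\to\R^d$ be smooth, and let $E\subseteq\R^d$ be a Borel set with $|E|\le\delta$, where $0<\delta<1$. Then
\[
\int_{[-1,1]^d}\chi_E(\phi(u))\,|\det D\phi(u)|\,du\lesssim\delta^{1-d\eps},
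\]
with a constant depending only on $d$, $\eps$, and an upper bound for $\|\phi\|_{C^{N+1}}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:set}]
Let $X_{j_m}$ be the vector field occurring in $S_m$. Starting from $\Omega_n:=\Omega$ and $\omega_n:=dx$, define
\[
\Omega_{m-1}:=\langle\Omega_m\rangle_{j_m},\qquad\omega_{m-1}:=S_m\omega_m,\qquad m=n,\ldots,1.
\]
Then $\omega_0=\lambda$. By Lemma~\ref{L:refine}, $|\Omega_0|\ge\delta/2$, so we may pick $x_0\in\Omega_0$.

Regard $x_0$ as a flow map $\phi_0$ of length $0$. Lemma~\ref{L:step} successively produces flow maps $\phi_1,\ldots,\phi_n$ for which the numbers $\scriptI_m:=\scriptI(\phi_m,\omega_m,\Omega_m)$ satisfy
\[
\alpha_{j_m}(\scriptI_{m-1}+\delta)\lesssim\delta^{-5\eps}(\scriptI_m+\delta),\qquad1\le m\le n.
\]
Here we have also used that $\alpha_{j_m}<1$. Now $\scriptI_0=|\lambda(x_0)|$, while $\scriptI_n\lesssim\delta^{1-d\eps}$ by Lemma~\ref{L:mult}. Combining the $n$ inequalities,
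\[
\alpha^b|\lambda(x_0)|\lesssim\delta^{-5n\eps}(\scriptI_n+\delta)\lesssim\delta^{1-(5n+d)\eps}.\qedhere
\]
\end{proof}

\subsection*{Remarks}
Lemma~\ref{L:set} also gives the positive results of \cite{TW,Smulti}. Suppose that $c\in\R^k$ dominates, coordinatewise, a convex combination of degrees $\deg I_l$ with $\lambda_{I_l}(z)\ne0$. By Proposition~\ref{P:expand}, there are complete strings of the same degrees whose functions $\lambda_S$ are bounded away from zero on a small ball $K$ about $z$. Apply the lemma to each of these strings and take the corresponding geometric mean. This gives
\[
\prod_j\Bigl(\frac{|\Omega|}{|\pi_j(\Omega)|}\Bigr)^{c_j}\lesssim|\Omega|^{1-C\eps},\qquad\Omega\subseteq K,
\]
with $C$ independent of $\eps$. The deduction of Theorem~\ref{T:string}, with $\rho\equiv1$ and $c$ in place of $b$, then bounds the unweighted form on $K$ whenever $p_j^{-1}<q_j(c)$ for all $j$.

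\section{Appendix: The proof of Lemma~\ref{L:mult}}

Constants here have the dependence stated in the lemma. We use B\'ezout's theorem in the following form \cite[Lemma~11.5.1]{BCR}: if the components of $P:\R^d\to\R^d$ are polynomials of degree at most $N$, then for each $y$ the equation $P(v)=y$ has at most $N^d$ solutions at which $DP$ is invertible.

The integral in the lemma is $O(1)$, so we may assume that $\delta$ is small. The points where $|\det D\phi|<\delta$ contribute $O(\delta)$. Divide $[-1,1]^d$ into $O(\delta^{-d\eps})$ cubes $R$ of side at most $\delta^\eps$. By the area formula, the remaining points of $R$ contribute $\int_E\#Z_y\,dy$, where
\[
Z_y:=\{u\in R:\phi(u)=y,\ |\det D\phi(u)|\ge\delta\}.
\]
It therefore suffices to show that $\#Z_y\le N^d$.

Let $P$ be the degree $N$ Taylor polynomial of $\phi$ at the center of $R$. Within distance $\delta$ of $R$,
\begin{equation}\label{E:taylor}
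|P-\phi|+\|DP-D\phi\|\lesssim\delta^{N\eps}\le\delta^3.
\end{equation}
Let $u\in Z_y$ and $A:=D\phi(u)$. Cramer's rule gives $\|A^{-1}\|\lesssim\delta^{-1}$. On the closed ball $B(u,2c\delta)$, where $0<c\le\frac12$, we have $\|D\phi-A\|\lesssim c\delta$. Hence, if $c$ is a small constant and $\delta$ is small, then on this ball
\[
\|\mathrm{Id}-A^{-1}D\phi\|\le\tfrac12,\qquad\|\mathrm{Id}-A^{-1}DP\|\le\tfrac12.
\]

The first inequality shows that $\phi$ is injective on $B(u,2c\delta)$. Consequently the closed balls $B(u,c\delta)$, $u\in Z_y$, are pairwise disjoint.

The second shows that on $B(u,c\delta)$ the matrix $DP$ is invertible and the map
\[
v\mapsto v-A^{-1}(P(v)-y)
\]
has Lipschitz constant at most $\frac12$. By \eqref{E:taylor}, this map moves $u$ by $O(\delta^2)$, which is less than $c\delta/2$ for small $\delta$. It therefore sends $B(u,c\delta)$ into itself and has a fixed point there.

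Thus each of the disjoint balls contains a solution of $P(v)=y$ at which $DP$ is invertible, and B\'ezout's theorem gives $\#Z_y\le N^d$. \qed

\end{document}
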